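\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Parabolic Foliations and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Kalka and Patrizio that a locally Monge-Amp\`ere foliation with parabolic leaves is holomorphic. The linear holonomy along a leaf is recorded in a holomorphic matrix with positive imaginary part, which is constant by Liouville's theorem. No curvature is computed, and the Monge-Amp\`ere condition is needed only near one point of each leaf.
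\end{abstract}

\section{Introduction}

Let $\cF$ be a {\sl complex foliation} of an $n$-dimensional complex manifold $M$, that is, a smooth foliation whose leaves are complex submanifolds. Write $p$ for their complex codimension, $1\leq p<n$. One calls $\cF$ {\sl parabolic} if each leaf $L$ admits a holomorphic covering map
\[
F\colon \C^{n-p}\to L,
\]
and {\sl holomorphic} if its tangent distribution $\cT$ is a holomorphic subbundle of $TM$. It is {\sl locally Monge-Amp\`ere} if, near each point, $\cT$ is the annihilator of $dd^cu$ for a plurisubharmonic function $u$, of class $C^2$ at least, with
\[
(dd^cu)^{p+1}=0,\qquad (dd^cu)^p\neq0 .
\]
For $p=1$ the last condition is automatic (\cite{BK}). Kalka and Patrizio (\cite{KP}) proved that every parabolic, locally Monge-Amp\`ere foliation is holomorphic.

Their proof follows Bedford and Burns (\cite{BB}, \cite{Burns}). The Ricci forms which the local potentials define on the normal bundle are patched together and identified with the squared norm of the twist tensor, the obstruction to holomorphicity. A computation with derivatives of $u$ up to order five shows that the resulting pseudometric on entire curves in a leaf has curvature bounded above by a negative constant, and Ahlfors' lemma forces it to vanish. Later treatments of related questions also rest on curvature estimates of this kind (\cite{Be}, \cite{Thom}, \cite{WW}).

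Here we use only the first derivative of the holonomy. We take a suitable basis $e_1,\dots,e_p$ of one normal space and transport the $2p$ vectors $e_a$, $ie_a$ along the leaf. This gives holomorphic normal fields $X_a$, $Y_a$, and the theorem amounts to the equalities $Y_a=iX_a$. The matrix $\tau$ which expresses the $Y_a$ in terms of the $X_a$ turns out to have positive definite imaginary part, so it is constant.

The ingredients have a history. The transport is that of Bott's connection, studied for complex foliations by Duchamp and Kalka (\cite{DK}), and the propositions below are standard facts about it. On surfaces, Brunella (\cite{Br}) proves that a Monge-Amp\`ere foliation is holomorphic by showing that its linear holonomy is complex linear; see also \cite[\S2.2]{Thom}. Our argument for $p=1$ should be regarded as essentially known, being a form of the holomorphic dependence of the Beltrami coefficient in a holomorphic motion (\cite{BR}). The matrix $\tau$, and the relation of $\im\tau$ to a Gram matrix, are borrowed from the work of Lempert and Sz\H{o}ke (\cite{LS}) on adapted complex structures, and ultimately from Riemann's bilinear relations. Kalka, Patrizio and Spiro (\cite{KPS}) apply Liouville's theorem to the deformation tensor along the leaves of certain Monge-Amp\`ere exhaustions.

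In \cite{LS} and \cite{KPS} the leaves are curves, and a global potential supplies positivity all along them. The observation which makes the general case short is that no global potential, form or metric is needed: $\im\tau$ is invertible because holonomy is, and its symmetry spreads from one neighborhood by analytic continuation. In particular two local potentials never have to be compared.

Section 2 proves what we use about holonomy. Section 3 treats hypersurfaces, where $\tau$ is a scalar and no potential appears. Section 4, which does not depend on Section 3, contains the general theorem.

\section{Parallel sections and normal bundle for complex foliations}

Let $\cF$ be any complex foliation of codimension $p$. We regard $TM$ as a complex vector bundle and put $\cN=TM/\cT$. The restriction of $\cN$ to a leaf is the holomorphic normal bundle of that leaf.

Near a point $q$ choose holomorphic coordinates $(z,w)\in\C^{n-p}\times\C^p$, centered at $q$, with $\{z=0\}$ transverse to $\cF$. Choose also a smooth $\C^p$-valued submersion $t$ whose fibers are the plaques of $\cF$. After composing $t$ with a local diffeomorphism of $\C^p$ we have $t(0,w)=w$. Then $(z,t)$ maps a neighborhood of $q$ diffeomorphically onto a product of balls, with inverse
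\begin{equation}\label{chart}
\Phi(z,t)=(z,f(z,t)),\qquad f(0,t)=t .
\end{equation}
The plaques are the graphs of the maps $f(\cdot,t)$. They are complex submanifolds, so $f$ is holomorphic in $z$.

The differential $dt$ is a real linear isomorphism from each fiber of $\cN$ to $\C^p$. A section $X$ of $\cN$ along a leaf is called {\sl parallel} if $dt(X)$ is locally constant. This does not depend on the choice of $t$: any other choice is locally $g\circ t$, and the differential of $g$ at $t$ is constant along a plaque. On a plaque there is exactly one parallel section with a given value at a given point.

\begin{Prop}\label{parallel}
Let $F\colon\widetilde L\to L$ be the universal covering of a leaf, and let $V_L$ be the real vector space of parallel sections of $F^*\cN$. Evaluation at any point of $\widetilde L$ is a real linear isomorphism from $V_L$ onto the fiber, and every element of $V_L$ is a holomorphic section.
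\end{Prop}

\begin{pf}
A germ of parallel section continues uniquely from plaque to plaque along any path. As $\widetilde L$ is simply connected, the first assertion follows by monodromy. In the holomorphic frame of $\cN$ given by $\partial/\partial w_1,\dots,\partial/\partial w_p$, the parallel section on a plaque with $dt(X)=v$ is
\begin{equation}\label{Xv}
X^v(z)=D_tf(z,t)\,v ,
\end{equation}
where $D_t$ is the real differential in $t$. It is holomorphic in $z$ because $D_t$ commutes with $\partial/\partial\bar z_j$.
\end{pf}

\begin{Prop}\label{criterion}
If $iV_L=V_L$ for every leaf $L$, then $\cF$ is holomorphic.
\end{Prop}

\begin{pf}
By the hypothesis, $iX^v$ is parallel on each plaque of the chart (\ref{chart}). It agrees with $X^{iv}$ at $z=0$, since $f(0,t)=t$, and hence on the whole plaque. By (\ref{Xv}), $D_tf$ is complex linear. Thus $\Phi$ is biholomorphic, and $\cT$ is spanned by the holomorphic vector fields $\Phi_*(\partial/\partial z_j)$.
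\end{pf}

\section{Parabolic foliations by hypersurfaces are holomorphic}

When $\cN$ is a line bundle the conclusion is now immediate.

\begin{Th}\label{one}
Every parabolic complex foliation of codimension $1$ is holomorphic.
\end{Th}

\begin{pf}
Let $F\colon\C^{n-p}\to L$ cover a leaf, and take $X,Y\in V_L$ with $Y(0)=iX(0)\neq0$. By Proposition \ref{parallel} these sections are holomorphic and everywhere independent over $\R$. So $\tau=Y/X$ is an entire function with no real values, and $\tau(0)=i$. Hence $\im\tau>0$, and Liouville's theorem, applied to $e^{i\tau}$, gives $\tau\equiv i$. Thus $V_L$ is spanned by $X$ and $iX$, and Proposition \ref{criterion} applies.
\end{pf}

\section{Parabolic foliations of arbitrary codimension}

For $p>1$ the quotient $Y/X$ becomes a matrix, and independence over $\R$ says only that its imaginary part is invertible. The role of the Monge-Amp\`ere condition is to make that imaginary part symmetric.

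Suppose that on an open set $U$ the distribution $\cT$ is the annihilator of $\omega=dd^cu$, with $u$ plurisubharmonic. Being a semipositive real $(1,1)$-form with kernel $\cT$, $\omega$ descends to $\cN$ over $U$, and
\begin{equation}\label{hermitian}
\langle\xi,\eta\rangle=\omega(\xi,i\eta)-i\,\omega(\xi,\eta)
\end{equation}
is a positive definite Hermitian product on each fiber. In particular its real part $\omega(\xi,i\eta)$ is symmetric in $\xi$ and $\eta$.

\begin{Prop}\label{constant}
If $X,Y$ are parallel along a plaque in $U$, then $\omega(X,Y)$ is constant on it.
\end{Prop}

\begin{pf}
Let $t_1,\dots,t_{2p}$ be the real components of $t$. Since $\omega$ annihilates $\cT$, we have $\omega=\sum_{r<s}c_{rs}(z,t)\,dt_r\wedge dt_s$. Since $d\omega=0$ (in the sense of distributions, if $u$ is only $C^2$), the $c_{rs}$ do not depend on $z$. Finally, $dt(X)$ and $dt(Y)$ are constant by definition.
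\end{pf}

The matrix $\tau$ may a priori have poles. To dispose of them we use the Riemann extension theorem (\cite[Chapter I.C]{GR}) in the following form: {\sl if $\Omega$ is the complement of a proper analytic subset of a connected complex manifold, then $\Omega$ is connected and dense, and every bounded holomorphic function on $\Omega$ extends holomorphically to the whole manifold.}

\begin{Th}\label{main}
Every parabolic, locally Monge-Amp\`ere foliation of codimension $p$, $1\leq p<n$, of a complex manifold of dimension $n$ is holomorphic.
\end{Th}

\begin{pf}
Let $F\colon\C^{n-p}\to L$ cover a leaf, and let $\omega=dd^cu$ define $\cF$ near $q=F(0)$. Choose a basis $e_1,\dots,e_p$ of $\cN_q$ which is orthonormal for (\ref{hermitian}), and let $X_a,Y_a\in V_L$ be the sections with
\[
X_a(0)=e_a,\qquad Y_a(0)=ie_a,\qquad a=1,\dots,p.
\]
By Proposition \ref{parallel} these $2p$ sections are holomorphic and form a real basis of every fiber. By Proposition \ref{constant}, near $0$ they satisfy
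\begin{equation}\label{symplectic}
\omega(X_a,X_b)=0,\qquad \omega(X_a,Y_b)=\delta_{ab}.
\end{equation}

Let $\Omega\subset\C^{n-p}$ be the set where $X_1,\dots,X_p$ are independent over $\C$. It contains $0$, and its complement is the zero set of the holomorphic section $X_1\wedge\dots\wedge X_p$. So $\Omega$ is connected and dense. On $\Omega$ write
\[
Y_b=\sum_{k=1}^p\tau_{kb}X_k,\qquad S=\im\tau ,
\]
the imaginary part being taken entry by entry. The matrix $\tau$ is holomorphic, and $\tau(0)=iI$.

{\sl $S$ is invertible on $\Omega$.} If $Sc=0$ at some point, with $c\in\R^p$, then $\tau c$ is real there. So $\sum c_bY_b=\sum(\tau c)_kX_k$ is a real linear relation, and $c=0$.

{\sl $S$ is symmetric on $\Omega$.} Near $0$, substituting $Y_b=\sum_k\bigl((\re\tau_{kb})X_k+S_{kb}\,iX_k\bigr)$ in (\ref{symplectic}) gives
\[
\delta_{ab}=\sum_{k=1}^p\omega(X_a,iX_k)\,S_{kb}.
\]
So near $0$ the matrix $S$ is the inverse of a symmetric matrix. Since $S$ is real analytic and $\Omega$ is connected, $S$ is symmetric throughout $\Omega$.

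The eigenvalues of $S$ are therefore real and never zero on the connected set $\Omega$. As $S(0)=I$, they are positive. For each $c\in\R^p$ the holomorphic function $\exp(i\,c^T\tau c)$ thus has modulus $\exp(-c^TSc)\leq1$ on $\Omega$. It extends to a bounded entire function, which is constant by Liouville's theorem. Hence $c^TSc\equiv|c|^2$ for all $c$, that is, $S\equiv I$. A holomorphic matrix with constant imaginary part is constant, so $\tau\equiv iI$.

We have shown that $Y_a=iX_a$ on $\Omega$, and by continuity everywhere. Hence $iV_L=V_L$, and Proposition \ref{criterion} completes the proof.
\end{pf}

\bigskip
\noindent
{\bf Remark.} The proof uses only two properties of a leaf: that bounded holomorphic functions on its universal cover are constant, and that it contains one point near which $\cF$ is Monge-Amp\`ere. So Theorem \ref{main} holds whenever every leaf has these two properties. Plurisubharmonicity, which entered through the choice of an orthonormal basis, cannot be omitted. On $\C^3$ the Levi form of
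\[
u=2\,\im w_1\,\im w_2-(\im z)(\im w_2)^2
\]
is indefinite of constant rank $2$, and its kernel is spanned by $\partial/\partial z+(\im w_2)\,\partial/\partial w_1$. This distribution is not holomorphic, although its leaves are the complex lines $w_2=\alpha$, $w_1=(\im\alpha)z+\beta$.

\end{document}
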